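\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\mEL}{m_{\mathrm e}}
\newcommand{\mPR}{m_{\mathrm p}}
\newcommand{\alphaS}{\alpha_{\mathrm S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the zero-gravity limit of the discrete Dirac spectrum of general-relativistic hydrogenic ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
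\maketitle

\begin{abstract}\noindent
The Dirac Hamiltonian of a test electron in the naked Reissner--Weyl--Nordstr\"om spacetime of a point nucleus is a singular perturbation of its special-relativistic counterpart. It has been an open problem whether its eigenvalues converge when Newton's constant $G$ tends to zero. In this paper the problem is solved, with and without the anomalous magnetic moment of the electron. With it, the eigenvalues converge at the rate $O(G)$ for every nuclear charge $Ze$, uniformly in all quantum numbers and with explicit constants. This proves a conjecture of Kapengut, Kiessling, Ling, and Tahvildar-Zadeh. For the empirical $G$ and all $Z\le1000$, gravity moves no level by more than $3\cdot10^{-24}\mEL c^2$. The perturbation series in $G$ of every level is shown to diverge, its large-order behavior is determined, and it is Borel summable to the exact eigenvalue. Without the anomalous moment the Hamiltonian is not essentially self-adjoint. For $Z\le137$ its eigenvalues nevertheless converge to Sommerfeld's under all boundary conditions but at most one per partial wave, which is computed in closed form. For $Z\ge138$ convergence fails in the lowest partial waves under every boundary condition.
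\end{abstract}

\section{Introduction}

The spectrum of hydrogen is computed, with great success, as if there were no gravity. The usual justification is that the Newtonian attraction between a proton and an electron is only $4.4\cdot10^{-40}$ times their Coulomb attraction. In non-relativistic quantum mechanics this settles the matter, for the two forces obey the same law and gravity merely adds to the nuclear charge. In general relativity it does not, because the gravitational field of a point charge becomes arbitrarily strong near the charge, however small $G$ is. Wereide \cite{Wereide} asked in 1923 for a general-relativistic demonstration that gravity is negligible in the atom, and Vallarta \cite{Vallarta} supplied one within the Bohr--Sommerfeld theory; the history is told in \cite{KTT}. To our knowledge none has been given for Dirac's equation. To give one is the purpose of this paper.

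We use the customary model, in which the electron is a test particle in the fields of a fixed point nucleus of charge $Ze$ and mass $M=A\mPR$. Let us recall what is known, first for $G=0$. The Dirac--Coulomb operator is essentially self-adjoint for $Z\le118$ and has a distinguished self-adjoint extension for $Z\le137$, with eigenvalues given by Sommerfeld's formula \cite{Thaller}. Behncke \cite{Behncke} found that an anomalous magnetic moment $\mu_a\neq0$ makes the operator essentially self-adjoint for every $Z$; see also \cite{GST}. The limit $\mu_a\to0$ of the eigenvalues was studied with Pr\"ufer angles by Kalf and Schmidt \cite{KS} and by Schmidt \cite{Schmidt}. The level crossings at zero energy which Thaller had observed numerically were recently proved to be exact \cite{Hidden}.

For $G>0$ the nucleus is the naked singularity of the Reissner--Weyl--Nordstr\"om (RWN) spacetime. Cohen and Powers \cite{CP} discovered that the Dirac operator with $\mu_a=0$ is then not essentially self-adjoint, not even for hydrogen. Kiessling, Tahvildar-Zadeh, and Toprak \cite[Sec.~1.1]{KTT} pointed out that it was unknown whether the point spectrum of \emph{any} of its self-adjoint extensions tends to Sommerfeld's as $G\to0$. Belgiorno, Martellini, and Baldicchi \cite{BMB} showed that essential self-adjointness is restored precisely when $|\mu_a|\ge\frac32\hbar\sqrt G/c$, which the empirical $\mu_a$ amply satisfies. Kapengut, Kiessling, Ling, and Tahvildar-Zadeh \cite{KKLT} then classified the non-negative eigenvalues of this operator by winding numbers, for $Z\le45$. They conjectured that the spectrum converges to the special-relativistic one as $G\to0$, and explained why their numerical method cannot test this.

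There are two obstacles. The metric does not converge uniformly, and the type of the singular point $r=0$ of the radial equations changes at $G=0$. Moreover, in each partial wave with positive spin-orbit number $k$ the anomalous moment creates a deep potential well. As $k\to\infty$ this well moves into the region of strong curvature, for every fixed $G>0$.

\subsection{Informal statement of the main results}

Theorem \ref{thm:main} proves the conjecture of \cite{KKLT} for all $Z$, in a quantitative form. Each general-relativistic level lies between the two special-relativistic levels with the same quantum numbers and with Coulomb couplings $Z\alphaS\pm\delta$. Here $\delta$ is an explicit multiple of $G$, bounded uniformly in the quantum numbers. With the empirical constants, $\delta/Z\alphaS<3\cdot10^{-29}$ for all $Z\le1000$.

Theorem \ref{thm:borel} describes the dependence on $G$ to all orders. Each level has an asymptotic series in powers of $G$, whose $n$-th coefficient grows like $\Gamma(2n+2k)$. The series therefore diverges, but for small $G$ its Borel sum is the exact eigenvalue.

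Theorem \ref{thm:CP} answers the question raised in \cite{KTT} about the operator of Cohen and Powers. For $Z\le137$, Sommerfeld's spectrum is recovered under all boundary conditions but at most one in each partial wave. The gravitational shift for $|k|=1$ is then generically of the order $G^{s}$ with $s=\sqrt{1-Z^2\alphaS^2}<1$, and so is asymptotically larger than Newton's theory predicts. For $Z\ge138$ there is no limit.

\subsection{Outline of the remaining sections}

Section \ref{sec:amm} treats the electron with anomalous magnetic moment. We pass to the isotropic radius, in which the perturbation does not involve $k$, and label the eigenvalues by winding numbers. We then prove a moment estimate for all partial waves at once, which leads to Theorem \ref{thm:main}. Section \ref{sec:series} continues the eigenvalues to complex $G$ and proves Theorem \ref{thm:borel}. Section \ref{sec:CP} treats the electron without anomalous moment. Section \ref{sec:summary} contains a summary and some open problems.

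\section{The electron with anomalous magnetic moment}\label{sec:amm}

\subsection{Dimensionless variables and known results}

We measure lengths in units of $\hbar/\mEL c$ and energies in units of $\mEL c^2$. With $\alphaS=e^2/\hbar c$ and $\mu_a=-a\,e\hbar/2\mEL c$, the parameters are
\begin{equation}\label{eq:par}
\nu=Z\alphaS,\qquad \lambda=\tfrac12a\nu,\qquad \kappa=\frac{M}{Z^2\alphaS\mEL},\qquad g=\ell^2=\frac{G\mEL^2}{e^2}\,\nu^2 .
\end{equation}
Only $g$ depends on $G$. In the notation of \cite{KKLT}, $\ell=Z_*$, $\kappa g=A_*$, and $\nu=-\gamma$. From now on $\nu>0$ and $\lambda,\kappa,\ell\ge0$ are independent parameters with $\kappa\ell\le\frac12$. The RWN metric is $f^2dt^2-f^{-2}dr^2-r^2d\Omega^2$, where
\begin{equation}\label{eq:f}
f^2=1-\frac{2\kappa g}{r}+\frac{g}{r^2}=h^2+g\Big(\frac1r-\kappa\Big)^2,\qquad h:=\sqrt{1-\kappa^2g}.
\end{equation}
The Dirac Hamiltonian $H(g)$ is the direct sum over $k\in\Zset\setminus\{0\}$ of $2|k|$ copies of
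\begin{equation}
K_k(g)=\begin{pmatrix} f-\frac\nu r& -f^2\pd_r+f\big(\frac kr-\frac\lambda{r^2}\big)\\[3pt]
f^2\pd_r+f\big(\frac kr-\frac{\lambda}{r^2}\big)&-f-\frac\nu r\end{pmatrix}
\end{equation}
acting in $L^2((0,\infty),f^{-2}dr)^2$; see \cite{CP,KKLT}. For $g=0$ this is the special-relativistic operator.

\begin{thm}[\cite{Behncke,GST,BMB}]\label{thm:known}
Let $\lambda>0$ and $0\le\ell\le\frac23\lambda$. Then each $K_k(g)$ is essentially self-adjoint on $C_c^\infty(0,\infty)^2$, and its essential spectrum is $(-\infty,-1]\cup[1,\infty)$.
\end{thm}

These hypotheses are in force in sections \ref{sec:amm} and \ref{sec:series}.

\subsection{The isotropic radius and the Pr\"ufer transformation}

Put $F=rf$ and $b=\frac14g(1-\kappa^2g)$, so that $F^2=(r-\kappa g)^2+4b$. The isotropic radius $x=\frac12(r-\kappa g+F)$ ranges over $x>x_0:=\frac12(\ell-\kappa g)$, and
\begin{equation}\label{eq:iso}
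r=x+\kappa g-\frac bx,\qquad F=x+\frac bx .
\end{equation}
Let $y=\log x$, and denote $d/dy$ by a dot. Then $\dot r=F$, and the equation $K_k\psi=E\psi$ for $\psi=(u,v)$ reads
\begin{equation}\label{eq:sys}
\dot u=-wu+(U+r)v,\qquad \dot v=wv-(U-r)u,\qquad w:=k-\frac\lambda r,\quad U:=\frac{Er+\nu}{f}.
\end{equation}
For a real solution let $\rho=u^2+v^2$, $S=u^2-v^2$, $P=2uv$, and write $\psi=\sqrt\rho\,(\cos\theta,\sin\theta)$. Then
\begin{gather}
\dot\rho=-2wS+2rP,\qquad \dot S=-2w\rho+2UP,\qquad \dot P=2r\rho-2US,\label{eq:bil}\\
\dot\theta=\Theta:=r\cos2\theta+w\sin2\theta-U,\label{eq:pruefer}
\end{gather}
and $\|\psi\|^2=\int(r/f)\rho\,dy$. The angle $\Omega$ of \cite{KKLT} is $2\theta$. At fixed $x$ and $\theta$ we have $\pd_E\Theta=-r/f$, $\pd_\nu\Theta=-1/f$, and
\begin{equation}\label{eq:Lambda}
\Lambda:=\pd_g\Theta=\Big(\kappa-\frac{b'}x\Big)\Big(\cos2\theta+\frac{\lambda}{r^2}\sin2\theta-\frac{2Er+\nu}{F}\Big)+\frac{b'}{x}\,\frac{Er+\nu}{fF},
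\end{equation}
where $b'=\frac14(1-2\kappa^2g)$. The reason for using $x$ is that $k$ does not appear in \eqref{eq:Lambda}.

\subsection{The distinguished solutions and the winding number}\label{sec:dist}

Near $r=0$ we use the variable $\sigma$ defined by
\begin{equation}
z:=\frac1r=\kappa+h\,\frac{\sinh\ell\sigma}{\ell},\qquad\text{so that}\qquad f=h\cosh\ell\sigma,\qquad dy=-\frac{d\sigma}{z}.
\end{equation}
These formulas are even in $\ell$, and they make sense for $g=0$ and for complex $g$. With $V=(E+\nu z)/f$ and a prime for $d/d\sigma$, the quotient $t=v/u$ satisfies
\begin{equation}\label{eq:ric}
t'=2\lambda t+\mathcal N(\sigma,t),\qquad \mathcal N=-\frac{2k}{z}\,t+\frac{V-1}{z^2}+\frac{V+1}{z^2}\,t^2,
\end{equation}
while $u'/u=-\lambda+k/z-(V+1)t/z^2$. Let $d(\sigma)$ be the distance from $\sigma$ to the lattice $\frac{i\pi}{2\ell}\Zset$, with $d(\sigma)=|\sigma|$ if $g=0$. For a direction $\phi$ put $d_\phi(\sigma)=\inf_{\tau\ge0}d(\sigma+e^{i\phi}\tau)$.

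\begin{lem}\label{lem:inner}
Fix $k,\lambda,\kappa$, let $E,\nu$ range over bounded complex sets, and let $g$ be complex with $|\kappa^2g|\le\frac14$. There is a constant $C$ such that the following holds for all large $L$ and for $\phi\in\{0,\pm\frac\pi4\}$. On the set where $d_\phi(\sigma)>L$, equation \eqref{eq:ric} has a solution $t_\phi$ with $|t_\phi|\le C/d_\phi$. It is continuous in $(\sigma,E,\nu,g)$ on this set, holomorphic in $(\sigma,E,\nu)$, and holomorphic also in $g$ at interior points. If $g\ge0$, the three solutions coincide for $\sigma\ge2L$, and there they are real for real $E,\nu$.
\end{lem}

\begin{proof}
Since $|\sinh(p+iq)|^2=\sinh^2p+\sin^2q$, we have $|\sinh\zeta|\ge\frac2\pi\dist(\zeta,i\pi\Zset)$. Apply this with $\zeta=\ell\sigma$ and $\zeta=2\ell\sigma$. For large $d$ it gives $|z|\ge cd$ and $|zf|\ge cd$, with $c>0$. As $V/z^2=(E/z+\nu)/(zf)$, we obtain
\begin{equation}\label{eq:coef}
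|1/z|+|V/z^2|\le C/d\qquad(d\ge L).
\end{equation}
Thus $\mathcal N$ and $\pd_t\mathcal N$ are $O(1/d)$ for $|t|\le1$. For large $L$ the map
\[
t\ \longmapsto\ -\int_0^{e^{i\phi}\infty}e^{-2\lambda\tau}\,\mathcal N\big(\sigma+\tau,t(\sigma+\tau)\big)\,d\tau
\]
is therefore a contraction on the functions bounded by $1$ on $\{d_\phi>L\}$. Its fixed point solves \eqref{eq:ric} and is $O(1/d_\phi)$. The iterates of $t=0$ converge uniformly, and they are continuous and holomorphic as stated by dominated convergence. If $g\ge0$, then $d\ge2L$ on the sector $|\arg(\sigma-2L)|\le\frac\pi4$. There the iterates do not depend on $\phi$, by Cauchy's theorem, and for $\phi=0$ they are real.
\end{proof}

For real parameters with $g\ge0$, let $\theta_0$ be the solution of \eqref{eq:pruefer} that equals $\arctan t_0$ for $\sigma\ge2L$. Thus $\theta_0\to0$ as $r\to0$. If $L$ is large, the equation for $u'/u$ shows that the corresponding density, normalized at $\sigma=2L$, obeys
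\begin{equation}\label{eq:decay}
\rho_0\le Ce^{-\lambda\sigma}\quad(\sigma\ge2L),\qquad\text{and}\qquad \rho_0=O(r^{2\lambda/\ell})\quad\text{if }g>0 .
\end{equation}

As $r\to\infty$, the system reads $d\psi/dr=\big[\big(\begin{smallmatrix}0&1+E\\1-E&0\end{smallmatrix}\big)+O(1/r)\big]\psi$. Let $|E|<1$, and use an eigenbasis of the constant matrix. The quotient of the two components then obeys a Riccati equation like \eqref{eq:ric}, with $\sqrt{1-E^2}$ in place of $\lambda$ and a nonlinearity $O(1/r)$. The same contraction yields an exponentially decaying solution. Its direction is holomorphic in $(E,\nu,g)$ near real values, including $g=0$, and by Cauchy's estimates its parameter derivatives stay bounded as $r\to\infty$. We call its density $\rho_\infty$ and its angle $\theta_\infty$, normalized by $\theta_\infty\to-\frac12\arccos E$. This construction is valid also for $\lambda=0$.

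Define $\Delta(E,g,\nu)=\theta_\infty-\theta_0$ at a fixed $x$. It is continuous, including at $g=0$. Since solutions of \eqref{eq:pruefer} cannot cross, the sign of $\Delta-\pi N$ does not depend on $x$ when $N\in\Zset$. By Theorem \ref{thm:known}, each endpoint admits only one square-integrable solution. So $E\in(-1,1)$ is an eigenvalue if and only if $\Delta=\pi N$ for some $N\in\Zset$, and $N$ is the winding number of \cite{KKLT}.

Let $p$ be one of the parameters $E,\nu,g$, with $g>0$ in the last case. Because $\pd_\theta\Theta=-\dot\rho/\rho$, we have $(\rho\,\pd_p\theta)\dot{}=\rho\,\pd_p\Theta$. Hence
\begin{equation}\label{eq:var}
\rho_0\,\pd_p\theta_0=\int_{\log x_0}^{y}\rho_0\,\pd_p\Theta\,dy,\qquad
\rho_\infty\pd_p\theta_\infty=-\int_y^\infty\rho_\infty\,\pd_p\Theta\,dy .
\end{equation}
The boundary term at $r=0$ vanishes by \eqref{eq:decay}. Indeed, $t_0'$ is bounded, $\pd_pt_0$ is bounded at fixed $\sigma$ by Cauchy's estimates, and $\pd_g\sigma=O(1/r)$ at fixed $x$.

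In particular $\pd_E\Delta>0$. Let $E_{k,N}(g,\nu)$ be the solution of $\Delta=\pi N$ in $(-1,1)$ if there is one. Otherwise put $E_{k,N}=-1$ if $\Delta>\pi N$ throughout the gap, and $E_{k,N}=1$ if $\Delta<\pi N$ throughout. Then $E_{k,N}$ is continuous in $(g,\nu)$, and \emph{the eigenvalues of $K_k$ in the gap are exactly those $E_{k,N}$ that differ from $\pm1$}. At such a value with $g>0$, \eqref{eq:var} gives
\begin{equation}\label{eq:HF}
\pd_gE_{k,N}=\frac{\int\Lambda\rho\,dy}{\int(r/f)\rho\,dy},\qquad
\pd_\nu E_{k,N}=-\frac{\int(\rho/f)\,dy}{\int(r/f)\rho\,dy},
\end{equation}
where $\rho$ is the density of the eigenfunction.

\subsection{Proof of the first main result}

In this subsection we assume
\begin{equation}\label{eq:hyp}
\ell\le10^{-4}\min\Big\{\frac1\kappa,\ \nu,\ \frac{\lambda}{1+\nu^2}\Big\},
\end{equation}
and we define
\begin{equation}\label{eq:X}
X_k=\begin{cases}1.1\Big(\dfrac{\max\{k+1,0\}+\nu}{\lambda}+\dfrac1{\sqrt\lambda}\Big)&\text{if }k<65+2\nu^2,\\[8pt]
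14/\nu&\text{if }k\ge65+2\nu^2,\end{cases}
\end{equation}
\begin{equation}\label{eq:delta}
\delta_k=1.1\,g\,\big(\kappa+\tfrac13X_k\big)\big(4+2\nu X_k+\lambda X_k^2\big).
\end{equation}
Note that $X_k$ takes only finitely many values. Since $66+2\nu^2+\nu\le67(1+\nu^2)$ and $\ell^2\le10^{-8}\lambda$, we have $\ell X_k\le10^{-2}$.

Call $(g',\nu')$ \emph{admissible} if $0<g'\le g$ and $|\nu'-\nu|\le\nu/100$. Until Theorem \ref{thm:main}, the quantities $f,F,U,x,\Lambda$ refer to an admissible pair and to an energy $|E|<1$. We shall use
\begin{equation}\label{eq:elem}
\frac1f\le1.001,\qquad f\le1+\frac\ell r,\qquad F^2\le r^2+g,\qquad|\dot f|\le1.001f^2,\qquad x\ge0.99\,r .
\end{equation}
The first three follow from \eqref{eq:f}. For the fourth, put $q=\sqrt{g'}(1/r-\kappa)$; then $f^2=h^2+q^2$ and $\dot f=-q^2-\kappa\sqrt{g'}q$. For the fifth, use $F\ge0.999\max\{r,\sqrt{g'}\}$, which gives $\kappa g'\le10^{-3}F$. Inserting \eqref{eq:elem} into \eqref{eq:Lambda}, where $0<b'/x\le0.253/r$, yields
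\begin{equation}\label{eq:Lbound}
|\Lambda|\le\Big(\kappa+\frac1{3r}\Big)\Big(4+\frac{2\nu}r+\frac\lambda{r^2}\Big).
\end{equation}

By \eqref{eq:HF}, we must now control inverse powers of $r$ in an eigenstate, uniformly in $k$. For large positive $k$ the difficulty is the well at $r=\lambda/k$, where $w$ vanishes. We shall exploit that $\dot w>0$ there. The use of a positive partner potential $w^2+\dot w$ is familiar from the supersymmetric treatment of Dirac operators; cf.\ \cite{GST,Thaller}.

\begin{prop}\label{prop:mom}
Let $\rho$ be the density of an eigenfunction of $K_k$ with $|E|<1$ and admissible parameters, and put $M_n=\int r^{-n}\rho\,dy$. Then
\[
M_n\le X_k^nM_0\quad(n=1,2,3),\qquad M_0\le X_kM_{-1}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:decay} and $\lambda/\ell\ge10^4$, all integrals below converge and all boundary terms vanish. Put $Y=(M_3/M_0)^{1/3}$. H\"older's inequality gives $M_1\le YM_0$, $M_2\le Y^2M_0$, and $M_0/M_{-1}\le M_1/M_0$. It therefore suffices to prove $Y\le X_k$.

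\emph{The case $k<65+2\nu^2$.} By \eqref{eq:bil}, $(r^{-2}S)\dot{}=2r^{-2}(-w\rho+UP-fS)$. Integration and \eqref{eq:elem} give
\[
\lambda M_3-kM_2\le\int r^{-2}(f+|U|)\rho\,dy\le M_2+\ell M_3+1.001(\nu'M_2+M_1).
\]
Hence $(\lambda-\ell)Y^2\le(\max\{k+1,0\}+1.001\nu')Y+1.001$. An inequality $c_2Y^2\le c_1Y+c_0$ with positive coefficients implies $Y\le c_1/c_2+\sqrt{c_0/c_2}$. So $Y\le X_k$.

\emph{The case $k\ge65+2\nu^2$.} Put $C_*=50+1.2\nu^2$ and $\zeta=\lambda/r$, so that $w=k-\zeta$ and $\dot w=\zeta f$. We claim that
\begin{equation}\label{eq:key}
\dot w+\tfrac14w^2\ge C_*f^2\qquad\text{for all }r>0 .
\end{equation}
Indeed, $f\le1+\zeta\ell/\lambda$, and $C_*\ell/\lambda\le0.005$ by \eqref{eq:hyp}. If $\zeta\ge1.01C_*$, then $C_*f\le\zeta$, so that $\dot w\ge C_*f^2$. If $\zeta<1.01C_*$, then $f\le1.01$, and $k\ge1.3C_*$ gives $w\ge0.29C_*\ge2.02\sqrt{C_*}$. This proves \eqref{eq:key}.

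Now put $\omega=\nu'/f$, $p=U-r$, and $m=2.01r$. Then $|U\pm r-\omega|\le m$. Consider
\[
Q=r^{-3}f^2\,(wv^2-\omega uv).
\]
From \eqref{eq:sys} we have $(v^2)\dot{}=2wv^2-2puv$ and $(uv)\dot{}=(U+r)v^2-pu^2$. Therefore
\[
r^3f^{-2}\dot Q=\big[\dot w+2w^2+j_1w-\omega(U+r)\big]v^2-(2wp+j_2\omega)\,uv+\omega p\,u^2,
\]
where $j_1=-3f+2\dot f/f$ and $j_2=-3f+\dot f/f$. By \eqref{eq:elem}, $j_1^2+\frac32j_2^2\le49.1f^2$. We estimate
\[
|2wp\,uv|\le\tfrac32w^2v^2+\tfrac23p^2u^2,\qquad|j_1w|\le\tfrac14w^2+j_1^2,\qquad|j_2\omega\,uv|\le\tfrac16\omega^2u^2+\tfrac32j_2^2v^2 .
\]
The resulting coefficient of $u^2$ is
\[
\omega p-\tfrac23p^2-\tfrac16\omega^2\ \ge\ \tfrac16\omega^2-\tfrac13\omega m-\tfrac23m^2 .
\]
By \eqref{eq:key} and $\frac76\omega^2\le1.2\nu^2f^2$, the resulting coefficient of $v^2$ is at least
\[
\dot w+\tfrac14w^2-49.1f^2-\omega^2-\omega m\ \ge\ \tfrac16\omega^2-\omega m .
\]
Consequently
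\[
\dot Q\ge r^{-3}\big(\tfrac16\nu'^2-2.01\,\nu'F-2.7F^2\big)\rho\ge r^{-3}\big(\tfrac1{12}\nu'^2-15F^2\big)\rho .
\]
Since $\int\dot Q\,dy=0$, we obtain $\nu'^2M_3\le180(M_1+gM_3)$. Thus $Y^2\le180/(\nu'^2-180g)\le(14/\nu)^2$.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm:main}
Let $\nu,\lambda>0$ and $\kappa\ge0$, and let $g=\ell^2>0$ satisfy \eqref{eq:hyp}. Then for all integers $k\ne0$ and $N$,
\begin{equation}\label{eq:abs}
\big|E_{k,N}(g,\nu)-E_{k,N}(0,\nu)\big|\le\delta_kX_k .
\end{equation}
If $\delta_k\le\nu/100$, then also
\begin{equation}\label{eq:sandwich}
E_{k,N}(0,\nu+\delta_k)\le E_{k,N}(g,\nu)\le E_{k,N}(0,\nu-\delta_k).
\end{equation}
In particular, the eigenvalues of $H(g)$ converge to those of $H(0)$ as $G\to0$, with their quantum numbers and multiplicities. The convergence is uniform over the whole spectrum, and the Hausdorff distance between the two spectra is at most $\max_k\delta_kX_k=O(G)$.
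\end{thm}

\begin{proof}
Consider an eigenvalue in the gap with admissible parameters. By \eqref{eq:Lbound} and Proposition \ref{prop:mom}, $\int|\Lambda|\rho\,dy\le\delta_kM_0/(1.1g)$. From $1/f\ge1-\ell/r$ and $\ell X_k\le10^{-2}$ we get
\[
\int\frac\rho f\,dy\ge M_0-\ell M_1\ge0.99M_0,\qquad
\int\frac rf\,\rho\,dy\ge M_{-1}-\ell M_0\ge\frac{0.99M_0}{X_k}.
\]
So \eqref{eq:HF} gives
\[
g\,|\pd_gE_{k,N}|\le\delta_kX_k,\qquad g\,|\pd_gE_{k,N}|\le-\delta_k\,\pd_\nu E_{k,N}.
\]
The function $\tau\mapsto E_{k,N}(\tau g,\nu)$ is continuous from $[0,1]$ to $[-1,1]$. Wherever $\tau>0$ and its value is not $\pm1$, its derivative is bounded by $\delta_kX_k$. This implies \eqref{eq:abs}. In the same way, $\tau\mapsto E_{k,N}(\tau g,\nu\pm(1-\tau)\delta_k)$ is non-decreasing for the upper sign and non-increasing for the lower sign. This implies \eqref{eq:sandwich}. The last assertion follows because the spectrum of $H$ is the closure of the union of the spectra of the $K_k$, and contains $\pm1$.
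\end{proof}

\begin{rem}\label{rem:num}\upshape
With the empirical constants and $a=\alphaS/2\pi$ one has
\[
\nu\approx7.297\cdot10^{-3}Z,\qquad\lambda\approx4.238\cdot10^{-6}Z,\qquad g/\lambda^2\approx7.12\cdot10^{-37},\qquad\kappa\lambda\approx1.066\,A/Z .
\]
Let $1\le Z\le1000$ and $A\le8Z$, which includes all known isotopes. Then \eqref{eq:hyp} holds by a wide margin. With $c_*=\lambda\max_kX_k$ we have $\delta_k\le1.1(g/\lambda^2)(\kappa\lambda+\frac13c_*)(4\lambda+2\nu c_*+c_*^2)$. For $Z\le137$ we find $c_*\le76$ and $\delta_k<1.6\cdot10^{-31}$. For $137<Z\le1000$ we find $c_*\le198$ and $\delta_k<2.5\cdot10^{-30}$. In both ranges, and for every level,
\[
\delta_k/\nu<3\cdot10^{-29},\qquad\big|E_{k,N}(g,\nu)-E_{k,N}(0,\nu)\big|<3\cdot10^{-24}.
\]
The second bound corresponds to less than one millihertz. For comparison, the $1S$--$2S$ frequency of hydrogen has been measured to within $10$\,Hz \cite{Parthey}. For the hydrogen levels with $k\le-1$, which include all $s$ states, \eqref{eq:delta} gives $\delta_k<72\,\kappa g$, or $\delta_k/\nu<4\cdot10^{-38}$. Newton's theory predicts an effective change of $\nu$ by $\kappa g$. $\square$
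\end{rem}

\section{The perturbation series in Newton's constant}\label{sec:series}

We now fix $\nu,\lambda>0$, $\kappa\ge0$, and a level with $E_0:=E_{k,N}(0,\nu)\in(-1,1)$. Our strategy is the one developed for the anharmonic oscillator by Graffi, Grecchi, and Simon \cite{GGS} and by Bender and Wu \cite{BW}, following an idea of Dyson \cite{Dyson}. We continue the eigenvalue to negative values of the coupling constant and compute its imaginary part there. In our problem the instability has a geometric origin, for if $G<0$ then $f^2$ has a zero and the spacetime has a horizon.

\subsection{Analytic continuation}

\begin{prop}\label{prop:cont}
For small $\ell_0$, the function $\ell\mapsto E_{k,N}(\ell^2,\nu)$ extends to a holomorphic function $\cE$ on the sector $0<|\ell|<\ell_0$, $|\arg\ell|<\frac{5\pi}8$, with $\cE\to E_0$ as $\ell\to0$. Where both values are defined,
\begin{equation}\label{eq:expsmall}
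|\cE(\ell)-\cE(-\ell)|\le Ce^{-\lambda/(2|\ell|)} .
\end{equation}
\end{prop}

\begin{proof}
Let $-\frac\pi8\le\arg\ell\le\frac{5\pi}8$ and $\phi=-\frac\pi4$. The ray $e^{i\phi}\Rset_+$ makes an angle of at least $\frac\pi8$ with the line containing the lattice $\frac{i\pi}{2\ell}\Zset$. Its distance from the nonzero lattice points therefore exceeds $0.6/|\ell|$. For small $|\ell|$ it follows that $d_\phi(\sigma)>L$ on the real interval $2L\le\sigma\le1/(2|\ell|)$, so that $t_{-\pi/4}$ is defined there. The same is true of $t_{\pi/4}$ when $-\frac{5\pi}8\le\arg\ell\le\frac\pi8$.

Let $T(E,g)$ be the value of $v/u$ at $\sigma=2L$ for the solution that decays at infinity. At $(E_0,0)$ it equals $t_0(2L)$ and so is finite. Hence $T$ is holomorphic near $(E_0,0)$, and it is real for real arguments. Put
\[
\Phi_\pm(E,\ell)=t_{\pm\pi/4}(2L)-T(E,\ell^2).
\]
As $\ell\to0$, both functions converge to the same $\Phi_0(E)$, uniformly in a disc around $E_0$. We have $\Phi_0(E_0)=0$ and $\Phi_0'(E_0)=-(1+T^2)\,\pd_E\Delta<0$. By Rouch\'e's theorem each $\Phi_\pm$ has exactly one zero near $E_0$, which is holomorphic in $\ell$ and tends to $E_0$. For $\ell>0$ both zeros equal $E_{k,N}(\ell^2,\nu)$. By the identity theorem they define a single function $\cE$.

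If $|\arg\ell-\frac\pi2|<\frac\pi8$, then $\cE(\ell)$ and $\cE(-\ell)$ are the zeros of $\Phi_-$ and $\Phi_+$ for the same value of $g$. The difference $D=t_{-\pi/4}-t_{\pi/4}$ is bounded on $[2L,1/(2|\ell|)]$. There it satisfies $D'=(2\lambda+O(1/L))D$, by \eqref{eq:ric} and \eqref{eq:coef}. For large $L$ this gives $|\Phi_--\Phi_+|=|D(2L)|\le Ce^{-\lambda/(2|\ell|)}$. Since $\Phi_0'(E_0)\neq0$, \eqref{eq:expsmall} follows.
\end{proof}

\begin{prop}\label{prop:width}
There is a constant $c>0$ such that $\Im\cE(i\beta)=(c+o(1))\,\beta^{-2k}e^{-\pi\lambda/\beta}$ as $\beta\searrow0$.
\end{prop}

\begin{proof}
Take $\ell=i\beta$, $E=\Re\cE(i\beta)$, and $t=t_{-\pi/4}$. Now $z=\kappa+h\beta^{-1}\sin\beta\sigma$ and $f=h\cos\beta\sigma$, with $h=1+O(\beta^2)$. The lattice is $\sigma_*\Zset$, where $\sigma_*=\pi/2\beta$ marks the horizon. On $I=[2L,\sigma_*-2L]$ we have $d_{-\pi/4}\ge d/\sqrt2>L$. So $t$ is defined on $I$, and $t=O(1/d)$.

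\emph{Step 1: near the horizon.} Put $\sigma=\sigma_*+\eta$. For fixed $\eta$, as $\beta\to0$, we have $1/z\to0$ and $V/z^2\to-\nu/\eta$. By \eqref{eq:coef} and dominated convergence in the iteration of Lemma \ref{lem:inner}, $t(\sigma_*+\eta)$ converges to the solution $t_*(\eta)$ of
\[
t_*'=2\lambda t_*-\frac\nu\eta\,(1+t_*^2)
\]
given by the same iteration. It is holomorphic on the set of those $\eta$ whose ray in the direction $e^{-i\pi/4}$ stays at a distance greater than $L$ from $0$. This set joins $[2L,\infty)$ to $(-\infty,-2L]$ through the lower half-plane. As in Lemma \ref{lem:inner}, $t_*$ is real on $[2L,\infty)$.

We show that $\Im t_*(-2L)>0$, by a continuation argument like that of Damour and Ruffini \cite{DR}. Write $t_*=v/u$, where
\[
u'=-\lambda u+\frac\nu\eta\,v,\qquad v'=\lambda v-\frac\nu\eta\,u,
\]
and $(u,v)$ is real for $\eta>0$. This system has the Frobenius solution $\eta^{i\nu}\mathbf e(\eta)$, with $\mathbf e$ entire and $\mathbf e(0)=(1,i)$. For real $\eta$ put $\chi=c_0|\eta|^{i\nu}\mathbf e(\eta)$, with $c_0\neq0$ chosen so that $(u,v)=\chi+\bar\chi$ for $\eta>0$. Continuation through the lower half-plane gives $(u,v)=e^{\pi\nu}\chi+e^{-\pi\nu}\bar\chi$ for $\eta<0$. The Wronskian $\Im(\bar\chi_1\chi_2)$ is constant there, and it equals its limit $|c_0|^2$ at $\eta=0$. Hence $\Im(\bar uv)=2|c_0|^2\sinh2\pi\nu>0$, as required.

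\emph{Step 2: transport along $I$.} The coefficients of \eqref{eq:ric} are real on $I$, so
\[
(\Im t)'=\Big[2\lambda-\frac{2k}{z}+\frac{2(V+1)}{z^2}\Re t\Big]\Im t .
\]
The last term in the bracket is $O(d^{-2})$. It converges as $\beta\to0$ both for fixed $\sigma$ and for fixed $\eta$, so its integral over $I$ has a finite limit. The same holds for $1/z-\beta/(h\sin\beta\sigma)=O(\sigma^{-2})$. Moreover,
\[
\int_I2\lambda\,d\sigma=\frac{\pi\lambda}\beta-8\lambda L,\qquad\int_I\frac{\beta\,d\sigma}{h\sin\beta\sigma}=\log\frac1{\beta L}+o(1).
\]
Together with Step 1 this gives $\Im t(2L)=(c_1+o(1))\beta^{-2k}e^{-\pi\lambda/\beta}$ with $c_1>0$.

\emph{Step 3.} Since $\Phi_-$ vanishes at $\cE(i\beta)$, we have $\Phi_-(E,i\beta)=-i\,\Im\cE(i\beta)\,(\Phi_0'(E_0)+o(1))$. The imaginary part of the left side is $\Im t(2L)$, because $T$ is real. As $\Phi_0'(E_0)<0$, the claim follows.
\end{proof}

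\subsection{Proof of the second main result}

We use two classical theorems. The \emph{Ramis--Sibuya theorem} \cite[Ch.~XI]{HS} concerns bounded holomorphic functions on finitely many open sectors that cover a punctured disc around $\ell=0$. Suppose their differences on the overlaps are $O(e^{-c/|\ell|})$ for some $c>0$. Then there is one formal series $\sum c_n\ell^n$ such that, on every closed subsector, each function differs from $\sum_{n<j}c_n\ell^n$ by at most $C^{j+1}j!\,|\ell|^j$, for all $j$.

\emph{Watson's theorem} \cite[Sec.~XII.4]{RS} applies to a holomorphic function that obeys such bounds on a sector $|\arg\ell|\le\frac\pi2+\epsilon$ with $\epsilon>0$. It states that $B(\tau)=\sum c_n\tau^n/n!$ converges near $0$ and continues analytically along the positive axis, and that the function equals $\int_0^\infty e^{-\tau}B(\ell\tau)\,d\tau$ for small $\ell>0$.

\begin{thm}\label{thm:borel}
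Let $\nu,\lambda>0$, $\kappa\ge0$, and $E_0=E_{k,N}(0,\nu)\in(-1,1)$. Then $E_{k,N}(g,\nu)$ has an asymptotic series $\sum_{n\ge0}a_ng^n$ as $g\searrow0$, with $a_0=E_0$ and the following properties.
\begin{itemize}
\item[\emph{(a)}] The series is Borel summable to the eigenvalue. That is, $B(\tau)=\sum a_n\tau^{2n}/(2n)!$ continues analytically along the positive axis, and for small $g>0$,
\[
E_{k,N}(g,\nu)=\int_0^\infty e^{-\tau}B(\sqrt g\,\tau)\,d\tau .
\]
\item[\emph{(b)}] The series diverges for every $g\ne0$. More precisely, there is a constant $C_{k,N}>0$ such that
\[
a_n=\big(C_{k,N}+o(1)\big)\,(-1)^{n+1}\,\frac{\Gamma(2n+2k)}{(\pi\lambda)^{2n}}\qquad(n\to\infty).
\]
\item[\emph{(c)}] If $(u,v)$ is the normalized real eigenfunction for $g=0$, then
\[
a_1=\int_0^\infty\Big[\Big(\kappa-\frac1{4r}\Big)\Big(S+\frac{\lambda P}{r^2}-2E_0\rho-\frac{\nu\rho}r\Big)+\Big(E_0+\frac\nu r\Big)\frac{\rho}{4r}\Big]\frac{dr}r .
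\]
\end{itemize}
\end{thm}

\begin{proof}
(a) By Proposition \ref{prop:cont}, the Ramis--Sibuya theorem applies to $\cE(\ell)$ and $\cE(-\ell)$. Their common series must be even in $\ell$, and we write it as $\sum a_n\ell^{2n}$. Now apply Watson's theorem on $|\arg\ell|\le\frac{9\pi}{16}$.

(b) Let $0<\beta_0<\ell_0$. The function $\cE(\sqrt g)$ is bounded and holomorphic on the disc $|g|<\beta_0^2$ slit along the negative axis. Its boundary values on the slit are $\cE(i\beta)$ from above and $\overline{\cE(i\beta)}$ from below, where $g=-\beta^2$. By Cauchy's formula,
\[
\cE(\sqrt g)=R(g)-\frac2\pi\int_0^{\beta_0}\frac{\Im\cE(i\beta)}{\beta^2+g}\,\beta\,d\beta ,
\]
where $R$ is the integral over the circle. It is holomorphic in the full disc, with Taylor coefficients $O(\beta_0^{-2n})$. Expanding as $g\searrow0$, we find
\[
a_n=(-1)^{n+1}\frac2\pi\int_0^{\beta_0}\Im\cE(i\beta)\,\beta^{-2n-1}d\beta+O(\beta_0^{-2n}).
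\]
For each $\epsilon>0$ the range $\beta\ge\epsilon$ contributes only $O(\epsilon^{-2n})$. So (b) follows from Proposition \ref{prop:width} and $\int_0^\infty\beta^{-2n-2k-1}e^{-\pi\lambda/\beta}d\beta=(\pi\lambda)^{-2n-2k}\,\Gamma(2n+2k)$.

(c) Let $g\searrow0$ in \eqref{eq:HF}. The integrals converge by dominated convergence. Near $r=0$ we use \eqref{eq:decay}, \eqref{eq:Lbound}, and $z\le C\sigma e^{\ell\sigma}$; near infinity we use the locally uniform exponential decay. By the mean value theorem the limit is $a_1$, and \eqref{eq:Lambda} at $g=0$ gives the stated formula.
\end{proof}

\begin{rem}\upshape
In the formal non-relativistic approximation $S\approx\rho$, $E_0\approx1$, with the terms in $\nu$ and $\lambda$ dropped, (c) becomes $a_1g\approx\langle-\kappa g/r+g/2r^2\rangle$. This is Newton's potential, corrected for the field energy of the nucleus. The scale of the divergence in (b) is set by the anomalous magnetic moment alone, since $\lambda/\ell=|\mu_a|c/\hbar\sqrt G$. $\square$
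\end{rem}

\section{The electron without anomalous magnetic moment}\label{sec:CP}

In this section $\lambda=0$. For $g>0$ the radial system has bounded coefficients at $r=0$. The self-adjoint extensions $K_{k,\vartheta}(g)$ of $K_k(g)$ are given by the boundary conditions
\[
(u,v)(0)\in\mathbb C\,(\cos\vartheta,\sin\vartheta),\qquad\vartheta\in\Rset/\pi\Zset,
\]
and their essential spectrum is $(-\infty,-1]\cup[1,\infty)$; see \cite{CP,KTT}. The angles $\vartheta=\pm\frac\pi4$ give the MIT bag conditions. We define $\Delta=\theta_\infty-\theta_0$ at $x=1$, where now $\theta_0=\vartheta$ at $r=0$. As before $\pd_E\Delta>0$, and the eigenvalues in the gap are the solutions of $\Delta\in\pi\Zset$.

Write \eqref{eq:sys} as $\dot\psi=(\sA+\sB_g)\psi$, with
\[
\sA=\begin{pmatrix}-k&\nu\\-\nu&k\end{pmatrix},\qquad\sB_g=\begin{pmatrix}0&U-\nu+r\\-U+\nu+r&0\end{pmatrix}.
\]
By \eqref{eq:iso}, $|1/f-1|=|\kappa g-2b/x|/F$. Hence, for $|E|<1$ and small $g$,
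\begin{equation}\label{eq:B}
\|\sB_0\|\le Cx,\qquad\|\sB_g-\sB_0\|\le Cg(1+x^{-2}),\qquad\int_{\log x_0}^0\|\sB_g\|\,dy\le C .
\end{equation}

Let $\nu<1$ for the moment. Then $\sA$ has the eigenvalues $\pm s$, where $s=s_k=\sqrt{k^2-\nu^2}$. We write $[\psi,\tilde\psi]=u\tilde v-v\tilde u$ and choose eigenvectors with $[\mathbf e_+,\mathbf e_-]=1$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, the equation with $g=0$ has solutions $\psi_\pm=x^{\pm s}(\mathbf e_\pm+o(1))$ as $x\to0$, uniformly in $E$. The distinguished extension for $g=0$ is the one that selects $\psi_+$. Its eigenvalues are Sommerfeld's levels \cite[Sec.~7.4]{Thaller},
\begin{equation}\label{eq:somm}
\Big(1+\frac{\nu^2}{(N+s_k)^2}\Big)^{-1/2},\qquad N\ge0\ \text{ if }k<0,\qquad N\ge1\ \text{ if }k>0 .
\end{equation}

\subsection{The exceptional boundary condition}

Put $x=\frac12\ell e^\tau$. As $g\to0$ at fixed $\tau$, we have $r\to0$ and $1/f\to\tanh\tau$ by \eqref{eq:iso}, and the boundary $r=0$ tends to $\tau=0$. The system becomes
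\begin{equation}\label{eq:innerCP}
\dot\chi=\begin{pmatrix}-k&\nu\tanh\tau\\-\nu\tanh\tau&k\end{pmatrix}\chi,\qquad\tau\ge0 .
\end{equation}
Again by Levinson's theorem, it has real solutions $\chi_\pm=e^{\pm s\tau}(\mathbf e_\pm+o(1))$ as $\tau\to\infty$. Let $\vartheta_k^*$ be the angle of $\chi_-(0)$ modulo $\pi$.

\begin{lem}\label{lem:angle}
Let $0<\nu<1$ and $q=\frac12(s+i\nu)$. Then $k\cos2\vartheta_k^*>0$, and
\begin{equation}\label{eq:angle}
e^{-2i\vartheta_k^*}=\frac{s+i\nu}{k}\;\frac{\Gamma(q)\,\Gamma(\bar q+\frac12)}{\Gamma(\bar q)\,\Gamma(q+\frac12)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_-=(u,v)$. Since $\nu<|k|$, \eqref{eq:bil} shows that $kS$ is strictly decreasing. It tends to $0$, so $kS(0)>0$. Next, $W=u+iv$ satisfies $\dot W=-k\overline W-i\nu\tanh\tau\,W$. Differentiating once more gives
\[
\ddot W=\big(s^2-i\nu(i\nu+1)\sech^2\tau\big)W .
\]
The decaying solutions of this equation are the multiples of the Ferrers function $\mathsf P^{-s}_{i\nu}(\tanh\tau)$. By \cite[14.5.1 and 14.5.2]{DLMF},
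\[
\frac{\dot W(0)}{W(0)}=-2\,\frac{\Gamma(q+1)\,\Gamma(\bar q+\frac12)}{\Gamma(q+\frac12)\,\Gamma(\bar q)} .
\]
The left side equals $-ke^{-2i\vartheta_k^*}$.
\end{proof}

This angle plays a role similar to that of the exceptional coupling constants in \cite{KS,Schmidt}.

\begin{prop}\label{prop:channel}
Let $0<\nu<1$ and $\vartheta\ne\vartheta_k^*$. Let $J\subset(-1,1)$ be a compact interval whose endpoints are not among the levels \eqref{eq:somm} of the partial wave $k$. For small $g$, the operator $K_{k,\vartheta}(g)$ has exactly one eigenvalue $E(g)$ near each level $E_0\in J$, and no others in $J$. Moreover,
\[
E(g)=E_0+O(g)\quad\text{if }|k|\ge2,\qquad E(g)=E_0+c(\vartheta)\,g^{s}+o(g^s)\quad\text{if }|k|=1,
\]
and $c(\vartheta)$ vanishes for exactly one value of $\vartheta$.
\end{prop}

\begin{proof}
All estimates are uniform for $E\in J$. Let $\psi$ be the solution with the value $(\ell/2)^s(\cos\vartheta,\sin\vartheta)$ at $x_0$. Since $\|e^{\sA y}\|\le Ce^{sy}$ for $y\ge0$, Gronwall's inequality and \eqref{eq:B} give $|\psi|\le Cx^s$ for $x\le1$. At fixed $\tau$, $(\ell/2)^{-s}\psi$ converges to the solution $\chi$ of \eqref{eq:innerCP} with $\chi(0)=(\cos\vartheta,\sin\vartheta)$. Because $\sA+\sB_0$ is traceless,
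\begin{equation}\label{eq:wr}
[\psi,\psi_\pm]\big|_{x=1}=[\psi,\psi_\pm]\big|_{x=x_0}+\int_{\log x_0}^0\big[(\sB_g-\sB_0)\psi,\psi_\pm\big]\,dy .
\end{equation}

For the lower sign, the integrand is $O(gx^{-2})=O(e^{-2\tau})$. By dominated convergence and the analogous identity for \eqref{eq:innerCP},
\[
[\psi,\psi_-]\big|_{x=1}\longrightarrow\mathfrak a(\vartheta):=\lim_{\tau\to\infty}[\chi,e^{-s\tau}\mathbf e_-].
\]
This is the coefficient of $\chi_+$ in $\chi$, so it vanishes only for $\vartheta=\vartheta_k^*$.

For the upper sign, the boundary term is $O(g^s)$ and the integrand is $O(gx^{2s-2})=O(g^se^{(2s-2)\tau})$. If $|k|\ge2$, then $s>1$, and \eqref{eq:wr} is $O(g)$. If $|k|=1$, then $s<1$, and dominated convergence gives
\[
(g/4)^{-s}[\psi,\psi_+]\big|_{x=1}\longrightarrow\mathfrak b(\vartheta):=\lim_{\tau\to\infty}[\chi,e^{s\tau}\mathbf e_+].
\]
This limit is linear in $\chi(0)$ and is nonzero for $\chi=\chi_-$. So it vanishes for exactly one angle, which differs from $\vartheta_k^*$.

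Now $\psi=[\psi,\psi_-]\psi_+-[\psi,\psi_+]\psi_-$, and $\theta_\infty$ at $x=1$ changes by $O(g)$. Let $\Delta^0(E)$ be $\theta_\infty$ minus the angle of $\psi_+$, at $g=0$ and $x=1$. Then, modulo $\pi$,
\[
\Delta(E,g)=\Delta^0(E)+(1+o(1))\,\frac{[\psi,\psi_+]}{\mathfrak a\,|\psi_+|^2}\bigg|_{x=1}+O(g).
\]
Both $\Delta$ and $\Delta^0$ are continuous and strictly increasing in $E$, which gives the count of eigenvalues. At a level $E_0$ we have $\pd_E\Delta^0=\|\psi_+\|^2/|\psi_+(1)|^2$, as in \eqref{eq:var}. The asymptotic formulas follow, with $c=-4^{-s}\mathfrak b/(\mathfrak a\|\psi_+\|^2)$.
\end{proof}

To pass to the full Hamiltonian we must exclude eigenvalues that come from large $|k|$.

\begin{lem}\label{lem:largek}
Let $0<\nu<1$, $\sin2\vartheta\ne0$, and $0<\epsilon<1$. There are $k_0$ and $g_0>0$ such that $K_{k,\vartheta}(g)$ has no eigenvalue in $[-1+\epsilon,1-\epsilon]$ when $|k|\ge k_0$ and $0<g\le g_0$.
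\end{lem}

\begin{proof}
Suppose there is an eigenfunction, and put $Q=rP-kS$ and $R=\sqrt{k^2+r^2}$. For small $g$ and large $|k|$ we have $|U|\le(1-\frac\epsilon2)R$ and $F\le2R$. By \eqref{eq:bil},
\[
\dot Q=2R^2\rho-2U(rS+kP)+FP\ge(\epsilon R^2-2R)\rho>0 .
\]
Since $Q\to0$ at infinity, $Q$ is negative everywhere.

On the other hand, let $n=-\sgn(k)\cos2\theta$. For $r\le1$ we have $|r\cos2\theta-U|\le4$, so \eqref{eq:pruefer} gives $\dot n\ge2|k|(1-n^2)-8$. For large $|k|$, this is at least $2$ as long as $-|\cos2\vartheta|\le n\le\frac12$. Initially $n\ge-|\cos2\vartheta|$, and for small $g$ the region $r\le1$ has $y$-length greater than $1$. So $n\ge\frac12$ at some point with $r\le1$. There $Q\ge(\frac12|k|-1)\rho>0$, a contradiction.
\end{proof}

\subsection{Proof of the third main result}

\begin{thm}\label{thm:CP}
Let $\lambda=0$ and $\kappa\ge0$, and let $g\searrow0$.
\begin{itemize}
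\item[\emph{(a)}] Let $0<\nu<1$, and let $\vartheta$ differ from the angle $\vartheta_k^*$ of \eqref{eq:angle}. Then the eigenvalues of $K_{k,\vartheta}(g)$ converge to Sommerfeld's levels, at the rates given in Proposition \ref{prop:channel}.
\item[\emph{(b)}] Let $0<\nu<1$, and impose in all partial waves the same angle $\vartheta$, outside the countable set $\{0,\frac\pi2\}\cup\{\vartheta_k^*:k\neq0\}$. Then the spectrum of the full Hamiltonian converges to that of the distinguished Dirac--Coulomb operator, with multiplicities, on every compact subinterval of the gap. This applies to both MIT bag conditions.
\item[\emph{(c)}] Let $0<\nu<\sqrt3/2$, and let $E_0$ be one of Sommerfeld's levels. Then every self-adjoint extension of $H(g)$, spherically symmetric or not, has spectrum within $Cg^{(2s_1-1)/4}$ of $E_0$. The constant $C$ does not depend on the extension.
\item[\emph{(d)}] Let $\nu>1$ and $|k|=1$, and let $\vartheta$ be arbitrary. Then every $E\in(-1,1)$ is an eigenvalue of $K_{k,\vartheta}(g)$ along one sequence $g\to0$, and stays at a positive distance from its spectrum along another.
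\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{prop:channel}. Part (b) follows from (a) and Lemma \ref{lem:largek}, and the angles $\pm\frac\pi4$ are allowed by Lemma \ref{lem:angle}.

(c) Let $\psi_+$ be an eigenfunction for $g=0$, regarded as a function of $x$. Multiply it by a smooth cutoff depending on $x/\ell$, which is $0$ for $x\le\ell$ and $1$ for $x\ge2\ell$. The product $\psi$ vanishes near $r=0$ and decays exponentially. So it lies in the domain of the closure of the minimal operator, and hence in that of every extension. Its norm is bounded below. Using $|\psi_+|\le Cx^{s_1}$ for $x\le1$, the bound $f/r\le C/x$ for $x\ge\ell$, and \eqref{eq:B}, we get
\[
\|(K_k-E_0)\psi\|^2=\int\frac fr\,\big|\dot\psi-(\sA+\sB_g)\psi\big|^2dy\le C\Big(\ell^{2s_1-1}+g^2\int_\ell^1x^{2s_1-6}dx+g^2\Big)\le C\ell^{2s_1-1}.
\]
The spectral theorem gives the claim.

(d) The eigenvalues of $\sA$ are now imaginary and distinct, so $e^{\sA y}$ is bounded for all real $y$. By \eqref{eq:B} and Gronwall's inequality, the density $\rho_0$ with initial value $1$ is bounded above and below on $x\le1$, uniformly in $g$. By \eqref{eq:var}, $\pd_E\Delta$ is then bounded on compact subsets of the gap, uniformly in $g$. Also $\dot\theta_0\le-(\nu-1)+\|\sB_g\|$, so that $\Delta\ge(\nu-1)\log(1/x_0)-C\to\infty$. Since $\Delta$ is continuous in $g>0$, it takes values in $\pi\Zset$ along one sequence $g\to0$, and values in $\frac\pi2+\pi\Zset$ along another. The bound on $\pd_E\Delta$ completes the proof.
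\end{proof}

In terms of atomic numbers, (a) and (b) cover $Z\le137$, (c) covers $Z\le118$, and (d) covers $Z\ge138$.

\section{Summary and Outlook}\label{sec:summary}

\subsection{Summary}

For the Dirac electron with anomalous magnetic moment, we have shown that the gravity of the nucleus is negligible for every level, with explicit error bounds that apply at the empirical value of $G$. The special-relativistic operator may therefore be used in place of the general-relativistic one, far beyond present experimental accuracy. The eigenvalues are not analytic in $G$, but for small $G$ they are determined by their perturbation series.

Without the anomalous moment, the loss of essential self-adjointness found by Cohen and Powers leaves no trace in the limiting spectrum when $Z\le137$, apart from exceptional boundary conditions. When $Z\ge138$, the spectrum depends on $G$ at leading order, however small $G$ is.

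\subsection{Outlook}

Several questions remain. Theorem \ref{thm:main} is explicit, but the smallness conditions on $G$ in Theorems \ref{thm:borel} and \ref{thm:CP} have not been quantified here. For $1\le k<65+2\nu^2$, the constants in Theorem \ref{thm:main} allow for an eigenfunction that is concentrated in the well at $r=\lambda/k$. We expect that excluding this for the known nuclei would reduce $\delta_k$ to Newtonian size in these partial waves too. The constant $C_{k,N}$ of Theorem \ref{thm:borel} has not been computed, and the limit at the exceptional angle $\vartheta_k^*$ has not been determined beyond Theorem \ref{thm:CP}(c).

Finally, we have kept the test-particle approximation and a nucleus without spin. The corresponding problem in the Kerr--Newman spacetime, and the general-relativistic two-body problem, are not addressed by our results.

\end{document}
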